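\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Hc{\mathcal H}
\newcommand\Fc{\mathcal F}
\newcommand\R{\mathbb R}
\newcommand\chib{\chi_{\mathrm{big}}}

\begin{document}

\title{Linear cover-decomposition beyond convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the translates of a polygon, convex or not, can always be two-colored, then they have polychromatic $k$-colorings with a threshold linear in $k$. This follows from a converse of the Union Lemma of Dam\'asdi and P\'alv\"olgyi. For translates of a large class of planar sets, it shows that $r+1$ colors suffice for a proper coloring exactly when $r$ colors per point suffice for a polychromatic coloring, and that the threshold is then linear. Every $r$ occurs. We also extend the three-color theorem for translates of a convex body to homothets of finitely many sizes.
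\end{abstract}

\section{Introduction}

We begin with the simplest case of what we prove.

\begin{theorem}\label{thm:polygon}
Let $S$ be a polygon, not necessarily convex. Suppose that for some $h$ every finite planar point set has a two-coloring in which no translate of $S$ with at least $h$ points is monochromatic. Then there is a $c=c(S)$ such that, for every $k$, every finite planar point set has a $k$-coloring in which each translate of $S$ with at least $ck$ points contains all $k$ colors.
\end{theorem}

Such questions go back to Pach \cite{Pach80,Pach86}, who asked when a multiple covering by translates splits into many coverings. To state our results in full we need some terminology. All hypergraphs are finite. A hypergraph is \emph{realized} by a collection of planar sets if its vertices are points and each edge consists of the points lying in one of the sets. It is \emph{$m$-heavy} if every edge has at least $m$ vertices. The \emph{trace} $\Hc[X]$ has vertex set $X$ and edges $e\cap X$ for $e\in\Hc$. A family of hypergraphs is \emph{hereditary} if it is closed under taking traces and deleting edges.

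\begin{definition}
A coloring is \emph{proper} if no edge is monochromatic. For a hereditary family $\Fc$, let $\chib(\Fc)$ be the least $s$ such that, for some $h$, every $h$-heavy member of $\Fc$ has a proper $s$-coloring.

A \emph{$(k,r)$-coloring} gives each vertex at most $r$ colors out of $k$. It is \emph{polychromatic} if all $k$ colors appear on every edge. Let $m_{k,r}(\Fc)$ be the least $m$ such that every $m$-heavy member of $\Fc$ has a polychromatic $(k,r)$-coloring, or $\infty$ if there is none. We write $m_k=m_{k,1}$.
\end{definition}

The following is a central problem of the area; see the surveys \cite{survey13,survey25}.

\begin{question}\label{q:linear}
Does $m_2(\Fc)<\infty$ imply $m_k(\Fc)=O(k)$ for the translates of a planar set, or even for every hereditary family?
\end{question}

Berge \cite{Berge} proved that $m_2=2$ implies $m_k=k$. P\'alv\"olgyi \cite{NoteIII} recently showed that $m_2<\infty$ implies $\varepsilon$-nets of linear size, which a positive answer would also give. Linear bounds on $m_k$ itself have been obtained family by family: for centrally symmetric convex polygons by Aloupis et al.\ \cite{Alou}, for all convex polygons by Gibson and Varadarajan \cite{GV}, and for halfplanes and pseudohalfplanes in \cite{SY,KP}. Several particular unions of axis-parallel ranges are studied in \cite{CU,PU}. The polygons with $m_2<\infty$ were characterized in \cite{PT,Pconcave}. Many of them are not convex, and as far as we know no linear bound was available for these in general.

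Our method applies to the following sets.

\begin{definition}
A nonempty bounded set $S\subset\R^2$ is \emph{admissible} if every boundary point has a neighborhood in which, in suitable affine coordinates, $S$ coincides with $\{y\ge f(x)\}$ or with $\{y>f(x)\}$, where $f:\R\to\R$ is convex or concave.
\end{definition}

Open or closed polygons (holes are allowed), convex bodies and annuli are admissible. Our main theorem determines the order of $m_{k,r}$ for all of them from the single number $\chib$.

\begin{theorem}\label{thm:main}
Fix finitely many admissible sets, and let $\Fc$ be any hereditary family of hypergraphs realized by their translates. Then $\chib(\Fc)$ is finite, and for every $r\ge1$ the following hold.
\begin{itemize}
\item If $\chib(\Fc)\le r+1$, then $m_{k,r}(\Fc)=O(k)$.
\item If $\chib(\Fc)>r+1$, then $m_{k,r}(\Fc)=\infty$ for every $k>r$.
\end{itemize}
\end{theorem}

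The case $r=1$ answers Question \ref{q:linear} for admissible sets and contains Theorem \ref{thm:polygon}. Together with \cite{PT} it also gives a new proof of the linear bound of \cite{GV}. We do not settle Question \ref{q:linear} for arbitrary hereditary families.

It remains to ask how large $\chib$ can be. For convex bodies this is known.

\begin{theorem}[Dam\'asdi, P\'alv\"olgyi \cite{DP}]\label{thm:DP}
The translates of a planar convex body have $\chib\le3$.
\end{theorem}

Unit disks need three colors \cite{PP}, while disks of arbitrary radii need four \cite{DPfour}. We show that the fourth color is needed only when there are infinitely many radii, and that without convexity there is no universal bound.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item[(a)] For any planar convex body $C$ and any $0<\lambda_1<\dots<\lambda_n$, the hypergraphs realized by translates of $\lambda_1C,\dots,\lambda_nC$ have $\chib\le3$.
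\item[(b)] For every $r\ge3$ there is a star-shaped $2r$-gon whose translates have $\chib=r+1$.
\end{enumerate}
\end{theorem}

Our proof of (a) uses neither the Erd\H os--Sands--Sauer--Woodrow conjecture nor the Illumination conjecture, on which the proof of Theorem \ref{thm:DP} in \cite{DP} is based.

\smallskip
Section \ref{sec:tools} collects the three tools that we need:
\begin{itemize}
\item the Union Lemma (Section \ref{sec:union}),
\item its converse (Section \ref{sec:converse}),
\item a coloring lemma for epigraphs (Section \ref{sec:epi}).
\end{itemize}
Theorem \ref{thm:main} is derived in Section \ref{sec:main}. The converse of the Union Lemma is proved in Section \ref{sec:proofconverse}, and Theorem \ref{thm:values} in Section \ref{sec:values}. Section \ref{sec:open} lists what we could not do.

\section{Tools}\label{sec:tools}

\subsection{Union Lemma}\label{sec:union}

The union of hypergraphs on a common vertex set is obtained by taking all their edges. The second statement below is the Union Lemma of \cite{DP}, and the first is what its proof shows.

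\begin{lemma}\label{lem:union}
A hypergraph that has a polychromatic $(k,r)$-coloring for some $k>r$ has a proper $(r+1)$-coloring. In particular, this holds for a union of $r$ hypergraphs that each have a polychromatic $(r+1)$-coloring.
\end{lemma}

\begin{proof}
Recolor each vertex with a color from $\{1,\dots,r+1\}$ that it did not have. For each such color $j$, every edge has a vertex that used to have $j$, so the edge is not monochromatic in $j$. For the second statement, superimpose the $r$ colorings.
\end{proof}

\subsection{A converse of the Union Lemma}\label{sec:converse}

For a union of $q$ polychromatically colorable hypergraphs, $q$ colors per vertex are enough, and so $q+1$ colors give a proper coloring. Often far fewer colors give a proper coloring. We show that the number of colors per vertex can then be lowered correspondingly, at the cost of a factor that does not depend on $k$. We need a mild assumption.

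\begin{definition}
Let $d$ be a positive integer. A hypergraph is \emph{$d$-sparse} if edges can be added to it so that in the resulting hypergraph $\Hc'$
\begin{enumerate}
\item[(i)] every edge $e$ with $|e|\ge2$ contains an edge of size $|e|-1$, and
\item[(ii)] every trace $\Hc'[X]$ has at most $d|X|$ distinct edges of size two.
\end{enumerate}
\end{definition}

Most ranges with planar Delaunay graphs, such as disks, octants and bottomless rectangles, give $3$-sparse hypergraphs.

\begin{theorem}\label{thm:converse}
Let $\Fc_1,\dots,\Fc_q$ be hereditary families of $d$-sparse hypergraphs. Let $\Fc$ be a hereditary family whose members have the form $\Hc_1\cup\dots\cup\Hc_q$ with $\Hc_i\in\Fc_i$. If every $h$-heavy member of $\Fc$ has a proper $(r+1)$-coloring, then for every $k$
\[
m_{k,r}(\Fc)\le(24dqh+1)^{\binom q{r+1}}\max_i m_k(\Fc_i).
\]
\end{theorem}

We postpone the proof to Section \ref{sec:proofconverse}.

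\subsection{Epigraphs}\label{sec:epi}

In this subsection $E=\{y\ge f(x)\}$ for some $f:\R\to\R$, and $0<\lambda_1<\dots<\lambda_n$. We assume that either $f$ is convex, or $f$ is concave and $n=1$. The translates of $\lambda_jE$ form \emph{class $j$}. The words left, right and between refer to $x$-coordinates.

\begin{lemma}\label{lem:order}
Let $A$ be of class $i$ and $B$ of class $j$, where $i\le j$. Then no point of $B\setminus A$ lies (weakly) between two points of $A\setminus B$.
\end{lemma}

\begin{proof}
The boundaries of $A$ and $B$ are the graphs of functions $\lambda_if((x-a)/\lambda_i)+b$ and $\lambda_jf((x-a')/\lambda_j)+b'$. Let $g$ be the first function minus the second. Points of $A\setminus B$ have $g(x)<0$ and points of $B\setminus A$ have $g(x)>0$, so it suffices to show that $\{g<0\}$ is an interval. The function $g$ is locally Lipschitz, with right derivative
\[
f'_+\Big(\frac{x-a}{\lambda_i}\Big)-f'_+\Big(\frac{x-a'}{\lambda_j}\Big).
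\]
If $i=j$, this does not change sign, so $g$ is monotone. If $i<j$, then $f'_+$ is nondecreasing and the difference of its two arguments increases with $x$. Hence $g$ is first nonincreasing and then nondecreasing.
\end{proof}

For $n=1$ the bound in the next lemma is due to Keszegh and P\'alv\"olgyi \cite{KP}. The proof peels off minimal hitting sets, as they did following Smorodinsky and Yuditsky \cite{SY}. The additional observation is that a hitting set for one class does little harm to the smaller classes.

\begin{lemma}\label{lem:epi}
The hypergraphs realized by translates of $\lambda_1E,\dots,\lambda_nE$ have $m_k\le2nk-1$. If $n=1$, they are $2$-sparse.
\end{lemma}

\begin{proof}
Take a realization with point set $P$ and finitely many sets. Lower each set slightly and then perturb $P$. In this way we may assume, without changing the hypergraph, that the points have distinct $x$-coordinates and that their signed vertical distances from the boundary of any one set are distinct. Add all vertical translates of the sets. When a set moves upwards it loses its points one at a time, which is property (i). If $n=1$, then by Lemma \ref{lem:order} no two edges of size two in a trace interleave in the left-to-right order. They therefore form an outerplanar graph, which gives (ii) with $d=2$.

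We claim that for every $X\subset P$, every class $j$ and every $M\ge1$ there is a $T\subset X$ such that
\begin{itemize}
\item $T$ meets every set of class $j$ that has at least $M$ points of $X$, and
\item every set of class at most $j$ that has at least $M$ points of $X$ has at least $M-2$ points of $X\setminus T$.
\end{itemize}
Call $v\in X$ \emph{exposed} if some set of class $j$ meets $X$ in $\{v\}$. Every set of class $j$ with exactly $M$ points of $X$ contains an exposed point. Let $T$ be a minimal set of exposed points that meets all these sets. The first property follows by moving sets upwards.

For the second, we only need to consider a set $A$ of class at most $j$ that contains three points $u,v,w$ of $T$, listed from left to right. By minimality there is a $B$ of class $j$ with $|B\cap X|=M$ and $B\cap T=\{v\}$. Let $U$ be of class $j$ with $U\cap X=\{u\}$. If some $p\in B\cap X$ were to the left of $u$, then $u\in U\setminus B$ would lie between $p,v\in B\setminus U$, contradicting Lemma \ref{lem:order}. In the same way, no point of $B\cap X$ is to the right of $w$. So $B\cap X$ lies between $u,w\in A\setminus B$, and Lemma \ref{lem:order} gives $B\cap X\subset A$. Thus $A$ has at least $M-1$ points of $X\setminus T$, which proves the claim.

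Start with $X=P$. Apply the claim $k$ times to class $n$, then $k$ times to class $n-1$, and so on, with $M=2nk-1,2nk-3,\dots,1$, deleting $T$ from $X$ each time. Give the $k$ sets obtained for each class the $k$ different colors, and color the remaining points arbitrarily.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The second item of the theorem is immediate from Lemma \ref{lem:union}. For the rest we localize with a grid, as in \cite{Pach86}.

The boundaries of the given sets are compact, so we can cover them with finitely many of the neighborhoods in the definition of admissibility. Let $E_1,\dots,E_q$ be the corresponding epigraphs, and let $\Fc_i$ be the family realized by translates of $E_i$. A small vertical shift shows that an open epigraph realizes the same hypergraphs as its closure. By Lemma \ref{lem:epi}, the members of $\Fc_i$ are $2$-sparse and $m_k(\Fc_i)\le2k-1$.

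By compactness again, there is a $\rho>0$ such that any set of diameter at most $\rho$ that meets the boundary of a given set $S$ lies in one of the neighborhoods chosen for $S$. Partition the plane into congruent half-open squares of diameter $\rho$. There is a constant $D$ such that every translate of a given set meets at most $D$ squares.

Let $Q$ be a square. If the boundary of $S+v$ meets $Q$, then $(S+v)\cap Q=(E_i+v)\cap Q$ for some $i$. Otherwise $(S+v)\cap Q$ is $Q$ or is empty, and translates of $E_1$ cut out both of these. Let $\Fc'$ consist of the members of $\Fc$ of the form $\Hc_1\cup\dots\cup\Hc_q$ with $\Hc_i\in\Fc_i$. This family is hereditary. We have just seen that if $\Hc\in\Fc$ is realized on $P$, then $\Hc[P\cap Q]\in\Fc'$ for every $Q$.

An edge of $\Hc$ with at least $Dm$ points has at least $m$ points in some square. Coloring the squares separately, we get
\[
\chib(\Fc)\le\chib(\Fc')\qquad\text{and}\qquad m_{k,r}(\Fc)\le D\,m_{k,r}(\Fc').
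\]
Lemma \ref{lem:union} gives $\chib(\Fc')\le q+1$, so $\chib(\Fc)$ is finite. Suppose now that the $h$-heavy members of $\Fc$ have proper $(r+1)$-colorings. Since $\Fc'\subset\Fc$, Theorem \ref{thm:converse} applies to $\Fc'$ and yields
\[
m_{k,r}(\Fc)\le D\,(48qh+1)^{\binom q{r+1}}(2k-1).
\]
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:polygon}.\qed

\medskip
In the language of coverings we obtain the following.

\begin{corollary}
Let $S$ be an admissible set whose translates have $\chib\le r+1$. There is a $c$ with the following property for every $k$. If a set of translates of $S$ covers each point of $Z\subset\R^2$ at least $ck$ times, but only finitely many times, then it contains $k$ coverings of $Z$ such that no translate is used in more than $r$ of them.
\end{corollary}

\begin{proof}
We have $z\in S+v$ if and only if $-v\in S-z$. So for any finitely many $z\in Z$, Theorem \ref{thm:main} gives a $(k,r)$-coloring of the translates containing them in which each of these points is covered in all colors. The condition for one point involves only finitely many translates, so a compactness argument finishes the proof.
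\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:proofconverse}

The plan is to reserve a set of vertices $T_i$ for each $\Hc_i$, so that no vertex is reserved more than $r$ times and every large edge has many vertices in each $T_i$. A proper coloring promises only one vertex outside each color class. We first improve this to a linear number of vertices, and then use the improved colorings a bounded number of times.

Fix $\Hc=\Hc_1\cup\dots\cup\Hc_q\in\Fc$ with vertex set $V$, and put
\[
a=6dq,\qquad b=4ah=24dqh.
\]
The first lemma is an application of the sampling argument of Clarkson and Shor \cite{CS}. Colorings of this kind were found for planar ranges by Aloupis et al.\ \cite{ACCLS}.

\begin{lemma}\label{lem:rainbow}
For every $X\subset V$ and every integer $s\ge2$, we can color $X$ with $as$ colors so that every edge of $\Hc$ with at least $s$ vertices in $X$ has at least $s$ different colors on these vertices.
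\end{lemma}

\begin{proof}
Extend each $\Hc_i$ to a hypergraph $\Hc_i'$ that satisfies (i) and (ii). Let $G_i$ be the graph on $X$ in which two vertices are adjacent if they lie in an edge of $\Hc_i'[X]$ of size at most $s$.

Given $Y\subset X$, form $Y'$ by keeping each vertex of $Y$ independently with probability $p=1/s$. An edge of $G_i$ inside $Y$ is an edge of $\Hc_i'[Y']$ with probability at least $p^2(1-p)^{s-2}\ge p^2/\mathrm e$. By (ii), the expected number of edges of size two in $\Hc_i'[Y']$ is at most $dp|Y|$. Hence $Y$ spans at most $\mathrm eds|Y|$ edges of $G_i$.

It follows that every subgraph of $G=G_1\cup\dots\cup G_q$ has a vertex of degree at most $2\mathrm edqs<as$. So $G$ has a proper coloring with $as$ colors. If an edge $e$ of $\Hc_i$ has at least $s$ vertices in $X$, then repeated use of (i) gives an edge of $\Hc_i'[X]$ of size exactly $s$ inside $e$. This is a clique of $G$, so it has $s$ colors.
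\end{proof}

\begin{lemma}\label{lem:robust}
For every $X\subset V$ and every integer $t\ge1$, we can color $X$ with $r+1$ colors so that if $e\in\Hc$ and $|e\cap X|\ge bt$, then $e\cap X$ has at least $t$ vertices outside each color class.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:rainbow} with $s=bt=4aht$. Divide the $as$ colors into $2at$ groups of $2ah$ colors each. This partitions $X$ into sets $X_1,\dots,X_{2at}$.

Let $|e\cap X|\ge s$, so that at least $4aht$ colors appear on $e\cap X$. The parts with $|e\cap X_j|<h$ account for fewer than $2aht$ of these colors in total, and any other part accounts for at most $2ah$. Therefore $|e\cap X_j|\ge h$ for at least $t$ indices $j$.

Since $\Fc$ is hereditary, each $X_j$ has an $(r+1)$-coloring in which no edge of $\Hc[X_j]$ of size at least $h$ is monochromatic. Use these colorings together. For each color, each of the $t$ parts found above contains a vertex of $e$ of another color.
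\end{proof}

The next step imitates the classical way of lowering the order of a cover in dimension theory \cite{Hemmingsen}.

\begin{lemma}\label{lem:reserve}
Let $N=\binom q{r+1}$. For every integer $t\ge1$ there are sets $T_1,\dots,T_q\subset V$ such that each vertex lies in at most $r$ of them, and every edge of $\Hc$ of size at least $(b+1)^Nt$ has at least $t$ vertices in each of them.
\end{lemma}

\begin{proof}
Call an edge \emph{large} if its size is at least $(b+1)^Nt$. List the $(r+1)$-element subsets of $\{1,\dots,q\}$ as $I_1,\dots,I_N$, and put $t_j=(b+1)^{N-j}t$. We start with $T_i=V$ for all $i$ and shrink these sets in $N$ steps. After step $j$, every large edge will have at least $t_j$ vertices in each $T_i$. This is true for $j=0$.

In step $j$, let $X=\bigcap_{i\in I_j}T_i$. Color $X$ by Lemma \ref{lem:robust} with parameter $t_j$, using the elements of $I_j$ as colors. For each $i\in I_j$, delete from $T_i$ the vertices of color $i$.

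Let $e$ be large and $i\in I_j$. If $|e\cap X|\ge bt_j$, then at least $t_j$ vertices of $e\cap X$ stay in $T_i$. Otherwise $e\cap T_i$ loses fewer than $bt_j$ vertices, and it keeps at least $t_{j-1}-bt_j=t_j$. The sets $T_i$ with $i\notin I_j$ do not change.

From step $j$ on, the intersection $\bigcap_{i\in I_j}T_i$ is empty. So at the end no vertex lies in $r+1$ of the sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We may assume that $t=\max_im_k(\Fc_i)$ is finite. Suppose that $\Hc$ is $(b+1)^Nt$-heavy, and take the sets given by Lemma \ref{lem:reserve}. The trace $\Hc_i[T_i]$ is a $t$-heavy member of $\Fc_i$, so it has a polychromatic $k$-coloring. Give each vertex all the colors that it receives in these $q$ colorings. No vertex gets more than $r$ colors, and every edge of $\Hc_i$ sees all $k$ colors inside $T_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:values}}\label{sec:values}

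\subsection{Homothets of finitely many sizes}

We will divide the points of a small square into boundedly many parts. In each part, either only two short arcs of $\partial C$ matter, or there are so few points that a random coloring works.

Assume that $C$ contains the unit disk centered at the origin. Call a closed arc $J\subset\partial C$ \emph{short} if its diameter is less than $1$. We use the following notation:
\begin{itemize}
\item $N_J$ is the arc of all outer unit normals of $C$ at points of $J$;
\item $D_J$ is the intersection of the corresponding supporting halfplanes;
\item $K_J=\{z:\langle w,z\rangle\le0\text{ for all }w\in N_J\}$, so that $D_J+K_J=D_J$;
\item $\Gamma_J$ is the union of the rays from the origin through $J$.
\end{itemize}
A point of $\Gamma_J\setminus C$ is cut off by a supporting line at the place where its ray leaves $C$. Hence
\begin{equation}\label{eq:sector}
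C\cap\Gamma_J=D_J\cap\Gamma_J.
\end{equation}
If $w$ is an outer unit normal at $y\in\partial C$, then $\langle w,y\rangle\ge1$. So if $J$ is short and $z\in J$, then $\langle w,z\rangle\ge1-\operatorname{diam}J>0$ for every $w\in N_J$. Taking $-z$ as the upward direction, we see that $D_J$ is the epigraph of a convex function on $\R$.

Cover $\partial C$ by the relative interiors of arcs $J_1,\dots,J_L$ of diameter less than $1/2$. Take a grid so fine that the following holds for each square $Q$ and each $\lambda\in\{\lambda_1,\dots,\lambda_n\}$: whenever the boundary of $v+\lambda C$ meets $Q$, the set $(Q-v)/\lambda$ lies in some $\Gamma_{J_i}$. We then say that the homothet has \emph{type $i$}. Homothets that contain $Q$ are also given type $1$. By \eqref{eq:sector},
\begin{equation}\label{eq:type}
\parbox{0.82\textwidth}{a translate of $\lambda C$ of type $i$ agrees inside $Q$ with a translate of $\lambda D_J$, for every short arc $J\supset J_i$.}
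\end{equation}

We may assume that no line through two of the points is parallel to a segment contained in $\partial C$. Indeed, replacing $C$ by $(1+\varepsilon)C$ and rescaling the plane moves the points off all boundaries without changing the hypergraph. The points can then be perturbed to avoid countably many directions.

As in Section \ref{sec:main}, it suffices to three-color a finite set $P$ inside one square so that no homothet with at least $M$ points of $P$ is monochromatic. Here $M$ is a large constant that depends only on $L$ and $n$.

The relation $p'\in p+K_{J_i}$ is a partial order on $P$; antisymmetry follows from the general position. Call $p\in P$ \emph{$i$-shallow} if $p+K_{J_i}$ contains at most $M$ points of $P$. By \eqref{eq:type}, an edge of type $i$ is an up-set of this order. If it has at least $M$ points, then its top $M$ points in a linear extension are $i$-shallow.

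For $\sigma\subset\{1,\dots,L\}$, let $P_\sigma$ consist of the points that are $i$-shallow exactly for $i\in\sigma$. An edge of type $i$ with at least $M$ points has at least $M/2^L$ points in some $P_\sigma$ with $i\in\sigma$. So it is enough to three-color each $P_\sigma$ in such a way that no trace of size at least $M/2^L$ of an edge with type in $\sigma$ is monochromatic.

Call a unit vector $w$ \emph{regular} if both supporting lines orthogonal to $w$ touch $C$ in a single point.

\smallskip
\emph{Case 1: there is a regular $w$ such that $N_{J_i}$ contains $w$ or $-w$ for every $i\in\sigma$.}
Then each of these arcs $J_i$ contains one of the two touching points. The union of the arcs through one touching point is short. By \eqref{eq:type}, the relevant traces form the union of two hypergraphs, each realized by translates of $\lambda_1D_J,\dots,\lambda_nD_J$ for a single short arc $J$. If $M/2^L\ge6n-1$, then both have polychromatic three-colorings by Lemma \ref{lem:epi}. Lemma \ref{lem:union} gives a proper three-coloring of their union.

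\smallskip
\emph{Case 2: there is no such $w$.}
Let $p,p'\in P_\sigma$ be distinct. A unit normal $w$ of the line $pp'$ is regular, so for some $i\in\sigma$ the arc $N_{J_i}$ contains neither $w$ nor $-w$. The inner product with $p'-p$ therefore has constant sign on $N_{J_i}$, which means that $p'\in p+K_{J_i}$ or $p\in p'+K_{J_i}$. Since all points of $P_\sigma$ are $i$-shallow for all $i\in\sigma$, counting pairs gives
\[
\binom{|P_\sigma|}2\le LM|P_\sigma|,\qquad\text{so}\qquad |P_\sigma|\le2LM+1.
\]
By \eqref{eq:type} and Lemma \ref{lem:order}, the edges of one type and one size $\lambda_j$ do not shatter three points. By the Sauer--Shelah lemma, there are at most $Ln(2LM+2)^2$ traces on $P_\sigma$ altogether. In a uniformly random two-coloring, a trace of size at least $M/2^L$ is monochromatic with probability at most $2^{1-M/2^L}$. If $M$ is large, the union bound gives a coloring in which none of them is monochromatic. This proves part (a).\qed

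\subsection{Star-shaped polygons}

Choose points $u_1,\dots,u_r$ in cyclic order on the unit circle so that the origin is interior to their convex hull and no chord $u_lu_i$ is parallel to any of the vectors $u_j$. Let $S$ be the closed polygon with vertices
\[
u_1,\ \varepsilon(u_1+u_2),\ u_2,\ \varepsilon(u_2+u_3),\ \dots,\ u_r,\ \varepsilon(u_r+u_1).
\]
For small $\varepsilon>0$ its only convex vertices are the $u_i$. Let $W_i$ be the angle of $S$ at $u_i$, translated so that its apex is the origin. As $\varepsilon\to0$, it shrinks to the ray through $-u_i$. Fix $\varepsilon$ so small that
\begin{equation}\label{eq:star}
-u_i\in\operatorname{int}W_i,\qquad -u_i\notin W_j\ \ (j\ne i),\qquad u_l-u_i\notin W_j\ \ (l\ne i,\text{ all }j).
\end{equation}

\emph{Lower bound.} We use an $r$-color version of the recursive construction of P\'alv\"olgyi \cite{Pconcave}. For every vector $\mathbf s=(s_1,\dots,s_r)$ of nonnegative integers, we construct a finite point set and finitely many translates of the wedges $W_j$. Each chosen translate of $W_j$ will contain exactly $s_j$ points. In every coloring with $1,\dots,r$, there will be a $j$ and a chosen translate of $W_j$ all of whose points have color $j$.

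If some $s_j=0$, take no points and one translate of $W_j$. Otherwise, for each $i$ take the construction for the vector obtained from $\mathbf s$ by decreasing $s_i$ by one. Shrink it and place it so that its points and apexes are very close to $u_i$. Finally add the origin. By \eqref{eq:star}, a translate of $W_j$ from the $i$-th copy contains no point of another copy, and it contains the origin exactly when $j=i$. So the sizes are correct. If the origin has color $i$, then the wedge provided by induction in the $i$-th copy is as required.

Take $\mathbf s=(m,\dots,m)$ and shrink the construction until the wedges can be replaced by translates of $S$. We get an $m$-uniform hypergraph with no proper $r$-coloring, so $\chib\ge r+1$.

\smallskip
\emph{Upper bound.} Again it suffices to color the points of a small square, and we may assume that there are at least $4r$ of them. Inside the square, a translate of $S$ either agrees with a translate of some $W_i$, or agrees with a union of at most two halfplanes whose inner normals belong to a fixed set of $2r$ directions.

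For each of these directions in turn, pick two unused points among the $4r$ that are farthest in that direction, and give them different colors. This takes care of all translates of the second kind with at least $8r$ points. A translate of the first kind with at least $8r$ points has at least $2r+1$ uncolored points. By Lemma \ref{lem:epi} with $k=r+1$, and by Lemma \ref{lem:union}, the uncolored points have an $(r+1)$-coloring in which none of these translates is monochromatic. This proves part (b).\qed

\section{Open questions}\label{sec:open}

Question \ref{q:linear} is left open in general, even for $d$-sparse hypergraphs. Theorem \ref{thm:converse} needs each edge to belong, as a whole, to one of boundedly many families for which a linear bound is already known. It is not enough for an edge to contain a large member of such a family, because the proper colorings that we use need not split that part of the edge. This is why admissible sets are not allowed to have inflection points. Does Theorem \ref{thm:main} hold for every region with a piecewise analytic boundary?

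Our constant grows quickly with the number $q$ of families. We do not know whether it can be made polynomial in $q$ and $h$.

Finally, Theorem \ref{thm:main} reduces the polychromatic problem for a polygon to finding $\chib$. Whether $\chib=2$ can be read off from the pairs of angles \cite{PT,Pconcave}. It would be interesting to have a similar description of the exact value.

\end{document}
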